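# A short proof that Clever-Greedy is 1.373-competitive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bienkowski, Blikstad, Byrka, Costa, Disser and Lutz showed that their algorithm Clever-Greedy for incremental submodular maximization has competitive ratio between 1.3724 and 1.3729. We give a short, self-contained proof, with the slightly sharper bounds 1.3725 and 1.3728. The upper bound follows from one induction with no case distinction. Its only numerical ingredients are the discriminants of four quadratics, which can be checked by hand.

## 1. Introduction

Let $U$ be a set of $n$ elements, and let $f\colon 2^U\to\mathbb R_{\ge0}$ be monotone and submodular. Write
$$\mathrm{OPT}(k)=\max\{f(S): S\subseteq U,\ |S|\le k\}.$$
Given an ordering of $U$, let $S_k$ be the set of its first $k$ elements. The ordering is *$\rho$-competitive* if $\mathrm{OPT}(k)\le\rho f(S_k)$ for all $k\in[n]=\{1,\dots,n\}$. The *competitive ratio* of an algorithm is the infimum of the $\rho$ for which it always returns a $\rho$-competitive ordering. Running time is not restricted. This framework is due to Bernstein, Disser, Groß and Himburg [1].

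**The algorithm [2].** For each $k\in[n]$, fix a set $O_k$ with $|O_k|\le k$ and $f(O_k)=\mathrm{OPT}(k)$, taking $O_n=U$. Clever-Greedy starts with $S=\emptyset$ and $k_0=0$. In phase $j=1,2,\dots$ it does the following.

1. Choose $k_j$ to maximize $\big(\mathrm{OPT}(k)-\mathrm{OPT}(k_{j-1})\big)/k$ over $k_{j-1}<k\le n$.
2. Add the elements of $O_{k_j}\setminus S$ to $S$ one at a time, always taking one of largest marginal gain.

The output is the order of insertion. We let the phases run until $k_\ell=n$. Stopping as soon as $S=U$, as in [2], gives the same output.

**Previous results.** The greedy ordering is $e/(e-1)\approx1.582$-competitive, by Nemhauser, Wolsey and Fisher [3]. The first improvement is the main theorem of Bienkowski et al. [2], which states that Clever-Greedy has competitive ratio approximately 1.373. Precisely, they prove an upper bound of 1.3729 and a lower bound of 1.3724. I know of no other proof of this theorem and no better algorithm. They also show by a small example that no deterministic algorithm beats $5/4$, a separate result that is not revisited here.

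We prove the following.

**Theorem.** *However ties are broken, the competitive ratio $\rho$ of Clever-Greedy satisfies*
$$1.3725<\frac{9317}{6788}\le\rho\le\frac{1473}{1073}<1.3728 .$$

**What is new.** The contribution is the proof, and the sharper constants are a by-product. The following come from [2]: the algorithm, the elementary facts (1) and (2) below, the idea of bounding the accumulated phase lengths inductively by an auxiliary function, and the family of hard instances. Everything we use is proved here. There are three simplifications (section numbers refer to the arXiv version of [2]).

- **One induction.** The invariant in [2, §3.3] concerns only the cardinalities $k_j$. Passing to all $k$ takes four more lemmas, including a second induction with three cases [2, §3.4]. Our invariant (3) is stated for every $k$. This makes it no harder to prove, and the competitive ratio follows from it in two lines.
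- **No computer verification.** The auxiliary function in [2] is a rational function with four required properties. Their verification uses numerically located polynomial roots and, for the main property, a plot or computer algebra [2, §A.1]. In our variables there are two conditions, and they follow from $4xy\le(x+y)^2$ and four discriminants.
- **Tightness by a union bound.** This replaces the exchange argument and the convexity analysis of $\mathrm{OPT}$ in [2, §4.3].

## 2. The upper bound

Put
$$\theta_j=\mathrm{OPT}(k_j),\qquad \delta_j=\frac{\theta_j-\theta_{j-1}}{k_j}\ge0,\qquad K_j=k_1+\dots+k_j,$$
with $\theta_0=f(\emptyset)\ge0$ and $K_0=0$.

### 2.1 Two facts

For $0\le j<\ell$ and $k\in[n]$,
$$\mathrm{OPT}(k)\le\theta_j+k\,\delta_{j+1},\tag{1}$$
$$f(S_k)\ge\theta_j+(k-K_j)\,\delta_{j+1}\qquad\text{if }K_j\le k\le K_{j+1}.\tag{2}$$

Inequality (1) holds for $k>k_j$ by the choice of $k_{j+1}$. It holds for $k\le k_j$ because then $\mathrm{OPT}(k)\le\theta_j$.

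For (2), note that phase $j+1$ starts with value at least $\theta_j$ and, after at most $k_{j+1}$ steps, ends with value at least $\theta_{j+1}$. Its marginal gains are nonnegative, and they are nonincreasing by submodularity and the greedy rule. Pad the phase with idle steps so that it has exactly $k_{j+1}$ steps. The value after $i$ steps is then concave in $i$, so it is at least $\theta_j+i\delta_{j+1}$. At that moment at most $K_j+i$ elements have been inserted. Taking $i=k-K_j$ and using monotonicity gives (2).

### 2.2 The induction

**Proposition.** *Suppose that $\lambda>1$ and $\Phi\colon[0,\infty)\to[0,\infty)$ satisfy, for all $r,s\ge0$,*
$$(1+r-s)\,\Phi(s)\le1+r\,\Phi(r),\tag{A}$$
$$\lambda s\le1+s\,\Phi(s).\tag{B}$$
*Then $f(S_k)\ge(1-1/\lambda)\,\mathrm{OPT}(k)$ for all $k\in[n]$.*

*Proof.* We claim that for all $0\le j\le\ell$ and all $k\in[n]$,
$$\big(\mathrm{OPT}(k)-\theta_j\big)\,s\,\Phi(s)\le\theta_j,\qquad\text{where }s=K_j/k.\tag{3}$$
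For $j=0$ this holds because $s=0$. For $j\ge1$, put $a=\theta_j-\theta_{j-1}=k_j\delta_j\ge 0$ and $r=K_{j-1}/k_j$. By (1) with index $j-1$, we have $\mathrm{OPT}(k)-\theta_j\le(k-k_j)\delta_j$. Hence
$$\big(\mathrm{OPT}(k)-\theta_j\big)\,s\le a\Big(\frac{K_j}{k_j}-\frac{K_j}{k}\Big)=a\,(1+r-s).$$
Multiplying by $\Phi(s)$ and applying (A) gives
$$\big(\mathrm{OPT}(k)-\theta_j\big)\,s\,\Phi(s)\le a+a\,r\,\Phi(r)\le a+\theta_{j-1}=\theta_j.$$
The second inequality is (3) for index $j-1$ and cardinality $k_j$. This proves the claim.

Now fix $k\in[n]$. Since $K_\ell\ge n$, there is a $j<\ell$ with $K_j\le k\le K_{j+1}$. Put $s=K_j/k$ and $D=\mathrm{OPT}(k)-\theta_j$. Then $D\ge0$, because $k\ge k_j$. By (2) and (1),
$$f(S_k)\ge\theta_j+(k-K_j)\,\frac Dk=\mathrm{OPT}(k)-sD.$$
By (B) and (3),
$$\lambda sD\le D+D\,s\,\Phi(s)\le D+\theta_j=\mathrm{OPT}(k).$$
Together these give the result. ∎

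The choice $\Phi(s)=1+s$, $\lambda=3$ already beats greedy. Indeed, $(1+r-s)(1+s)\le(1+r/2)^2\le1+r(1+r)$ and $3s\le1+s+s^2$, so the ratio is at most $3/2$. For the full result we use three lines instead of one.

### 2.3 The function $\Phi$

Let $\lambda=3.6825$ and $\Phi=\max\{L_1,L_2,L_3\}$, where
$$L_1(s)=0.97+1.3\,s,\qquad L_2(s)=0.87+1.7\,s,\qquad L_3(s)=0.36+2.76\,s.$$

**Proof of (A).** Let $L(s)=b+cs$ be one of the three lines. The inequality $4xy\le(x+y)^2$, with $x=c(1+r-s)$ and $y=L(s)$, eliminates $s$:
$$(1+r-s)\,L(s)\le\frac{(b+c+cr)^2}{4c}.$$
It therefore suffices to find, for each $L$, a line $L'\in\{L_1,L_2,L_3\}$ for which the quadratic
$$4c\,\big(1+rL'(r)\big)-(b+c+cr)^2=\alpha r^2-\beta r+\gamma$$
is nonnegative. The table does this, since in each row $\alpha>0$ and $\beta^2<4\alpha\gamma$.

| $L$ | $L'$ | $\alpha r^2-\beta r+\gamma$ | $\beta^2$ | $4\alpha\gamma$ |
|---|---|---|---|---|
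| $L_1$ | $L_1$ | $5.07\,r^2-0.858\,r+0.0471$ | $<0.74$ | $>0.95$ |
| $L_2$ | $L_1$ | $5.95\,r^2-2.142\,r+0.1951$ | $<4.59$ | $>4.64$ |
| $L_3$ | $L_2$ | $11.1504\,r^2-7.6176\,r+1.3056$ | $<58.1$ | $>58.2$ |

All coefficients in the table are exact.

**Proof of (B).** We have
$$1+s\Phi(s)-\lambda s\ \ge\ 1+sL_3(s)-\lambda s\ =\ 2.76\,s^2-3.3225\,s+1.$$
This is positive because $3.3225^2=11.03900625<11.04=4\cdot2.76$.

The Proposition now gives
$$\rho\le\frac{\lambda}{\lambda-1}=\frac{1473}{1073}<1.3728,$$
which is the upper bound of the Theorem. ∎

*Remark (not needed for the proof).* The three lines are rounded tangents, near $s=0.18$, $0.34$ and $0.60$, to a numerical solution of $\Phi(s)=\inf_r\,(1+r\Phi(r))/(1+r-s)$. Here the infimum is over $r\ge0$ with $1+r>s$. This equation is the equality case of (A).

## 3. Tightness

We use the instances of [2, §4.2], written in probabilistic form and with smaller parameters.

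**Parameters.** Fix $t\in(0,1)$ and let
$$(m_1,\dots,m_5)=(1,\,10,\,60,\,210,\,462),\qquad(a_1,\dots,a_5)=(2,\,18t,\,90t^2,\,225t^3,\,270t^4).$$
Put $v_0=0$, $v_j=a_1+\dots+a_j$ and $d_j=a_j/m_j$. For $h=1,\dots,4$, these numbers satisfy
$$a_{h+1}=t\,(m_{h+1}-m_h)\,d_h<(m_{h+1}-m_h)\,d_h.$$
In particular $d_1>\dots>d_5>0$. Sum the inequality over $h=j,\dots,i-1$, use $d_h\le d_j$, and add $a_j=m_jd_j$. This gives
$$v_i-v_{j-1}<m_i\,d_j\qquad\text{for }i>j.\tag{4}$$

**The instance.** Let $U$ be the disjoint union of sets $U_1,\dots,U_5$ with $|U_i|=m_i$. Choose $X_i\in U_i$ uniformly and independently, and define
$$f(S)=\mathbb E\big[\max\{v_i:X_i\in S\}\big],\qquad\text{where }\max\emptyset=0.$$
The maximum equals $\sum_i a_i\,\mathbf 1\big[S\cap\{X_i,\dots,X_5\}\ne\emptyset\big]$. So $f$ is a weighted coverage function, and hence monotone and submodular.

**Claim.** *For each $j\in[5]$ and each nonempty $S\subseteq U$, we have $f(S)\le v_{j-1}+|S|\,d_j$, with equality if and only if $S=U_j$.*

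*Proof.* The maximum in the definition of $f$ is at most $v_{j-1}+\sum_{i\ge j}(v_i-v_{j-1})\,\mathbf 1[X_i\in S]$. Taking expectations and using (4),
$$f(S)\le v_{j-1}+\sum_{i\ge j}|S\cap U_i|\,\frac{v_i-v_{j-1}}{m_i}\le v_{j-1}+|S|\,d_j.$$
The last inequality is strict unless $S\subseteq U_j$. For $S\subseteq U_j$,
$$f(S)=\frac{|S|}{m_j}\,v_j=\frac{|S|}{m_j}\,v_{j-1}+|S|\,d_j.$$
For $j\ge2$ we have $v_{j-1}>0$, so equality holds exactly when $S=U_j$. For $j=1$, the only nonempty subset of $U_1$ is $U_1$ itself, and it gives equality. ∎

**The run of the algorithm.** By the Claim, $(\mathrm{OPT}(k)-v_{j-1})/k\le d_j$ for all $k\in[n]$, with equality exactly at $k=m_j$. Moreover, $\mathrm{OPT}(m_j)=v_j$, and $U_j$ is the only optimal set for this cardinality. By induction on $j$, Clever-Greedy must choose $k_j=m_j$ and add $U_j$ in phase $j$, for $j=1,\dots,5$.

Its first 462 elements are therefore the 281 elements of $U_1\cup\dots\cup U_4$ and 181 elements of $U_5$. Hence, as $t\to1$,
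$$\frac{\mathrm{OPT}(462)}{f(S_{462})}=\frac{v_5}{v_4+\frac{181}{462}\,a_5}\ \longrightarrow\ \frac{605}{335+\frac{181}{462}\cdot270}=\frac{9317}{6788}>1.3725.$$
This proves the lower bound and completes the proof of the Theorem. ∎
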